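\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dist}{\mathrm{dist}}

\title[The tensor category equivariant McDuff theorem]{An Elementary Proof of the McDuff Theorem for Actions of Tensor Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Evington, Gir\'on Pacheco and Jones that characterises equivariant $\D$-stability of tensor category actions by central sequences. An explicit rotation replaces the $K_1$-injectivity of $\D$, and with it Winter's $\Z$-stability theorem. Baire's theorem, applied to a single bimodule, replaces the equivariant intertwining theory. The proof also covers categories without duals.
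\end{abstract}
\maketitle

\section{Introduction}

Central sequences are the usual means of recognising that an operator algebra absorbs another as a tensor factor. For a strongly self-absorbing C$^*$-algebra $\D$, criteria of this kind go back to Kirchberg, R{\o}rdam, Toms and Winter (\cite{Kir06,Ror02,TW07}), and they have counterparts for group actions (\cite{Sza18}) and for inclusions (\cite{Sar22}). Evington, Gir\'on Pacheco and Jones showed that an action $G$ of a unitary tensor category on a separable C$^*$-algebra $A$ absorbs $\D$ precisely when $\D$ embeds unitally into a subalgebra $F(A)^G$ of Kirchberg's central sequence algebra (\cite[Theorem 4.4]{EGJ24}). Their criterion has since been used in \cite{GKN26}.

In this paper, we reprove their theorem in full (Theorem \ref{thm:main}). We need only that $\D$ is simple and nuclear, is isomorphic to its tensor powers and has approximately inner flip, together with textbook facts on C$^*$-algebras and Hilbert modules. The same argument applies to categories that are not rigid (Corollary \ref{cor:nonrigid}).

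The proof in \cite{EGJ24} depends on three substantial results. First, when $A$ is not unital, unitaries implementing the flip of $\D\otimes\D$ have to be lifted through a quotient map, so they should be null-homotopic. This is deduced from \cite[Proposition 1.13]{TW07} and the $K_1$-injectivity of $\D$. As $K_1$-injectivity can fail for simple C$^*$-algebras (\cite{Tom26}), it needs a reason, and the reason is Winter's theorem that $\D$ is $\Z$-stable (\cite{Win11}) combined with Jiang's theorem on $\Z$-stable algebras (\cite{Jia97}). The group case in \cite{Sza18} takes the same route. Second, the cocycle conjugacy is supplied by the one-sided intertwining theorem of Gir\'on Pacheco and Neagu (\cite{GN23}). Third, the theory of bi-Hilbertian bimodules from \cite{KPW04} is used to show that the relevant commutants are self-adjoint.

We use none of these. The main new point is that a unitary which is conjugate to its adjoint is homotopic to its adjoint, by an explicit path (Lemma \ref{lem:rotation}). The flip is approximately implemented by squares of such unitaries, and these squares are null-homotopic (Proposition \ref{prop:flip}). Next, we ignore the tensor structure and work with one bimodule, the direct sum of the $G(X)$. Baire's theorem gives a surjective limit of unitary conjugates of its first factor embedding (Proposition \ref{prop:baire}), and such a limit satisfies the axioms of a cocycle morphism by continuity. Finally, we only work with the preimage of the given copy of $\D$, which is automatically self-adjoint.

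Several ingredients are borrowed. Unitaries of the form $r\otimes r^*$ appear in the proof of \cite[Proposition 1.13]{TW07}, where only their $K_1$-class is shown to vanish. Our path is a relative of the rotation in Whitehead's lemma, although we have not found Lemma \ref{lem:rotation} in the literature. Lemma \ref{lem:local} is the flip computation of \cite[Theorem 7.2.2]{Ror02} in the bimodule form given in \cite{EGJ24}, and the easy implications of the theorem are proved as in \cite{EGJ24}. Proposition \ref{prop:baire} is a Baire category form of Elliott's one-sided intertwining (\cite[Proposition 2.3.5]{Ror02}).

\section{Preliminaries}

We follow the conventions of \cite{EGJ24}, and refer to \cite{Lan95} for Hilbert modules. Throughout, $A$ is a non-zero separable C$^*$-algebra with approximate unit $(e_n)$. We write $A^+$ for $A$ with a new unit adjoined, even if $A$ is unital. Tensor products of C$^*$-algebras are minimal.

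For a Banach space $V$, put $V_\infty=\ell_\infty(V)/c_0(V)$, and view $V\subseteq V_\infty$ as the constant sequences. For a unital C$^*$-algebra $B$, let $U_0(B)$ be the identity component of its unitary group. It is closed, and a surjection $B\to B'$ maps $U_0(B)$ onto $U_0(B')$ (\cite[Section 2.1]{RLL00}). By polar decomposition, each unitary in $B_\infty$ is represented by a sequence of unitaries.

We fix a strongly self-absorbing C$^*$-algebra $\D$; in particular, $\D$ is separable and unital. By \cite[Theorem 1.6 and Corollary 1.11]{TW07}, $\D$ is simple and nuclear, $\D\cong\D^{\otimes k}\cong\D^{\otimes\infty}$ for all $k\geq1$, and the flip $d\otimes d'\mapsto d'\otimes d$ is a pointwise limit of inner automorphisms of $\D\otimes\D$. These facts do not depend on $K_1$-injectivity.

A \emph{correspondence} over $A$ will mean a right Hilbert $A$-module $E$ with a non-degenerate left action of $A$ by adjointable operators. The two actions are written $\rhd$ and $\lhd$, and both extend to $M(A)$. For a unitary $u\in M(A)$, the map $\Ad(u)\xi=u\rhd\xi\lhd u^*$ is a linear isometry of $E$ onto itself.

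An \emph{action} $(G,J)$ of a C$^*$-tensor category $\C$ on $A$ is a C$^*$-tensor functor into the correspondences over $A$. Here $G(1_\C)=A$, and the tensorators are unitary bimodule maps $J_{X,Y}:G(Y)\boxtimes G(X)\to G(X\otimes Y)$, where $\boxtimes$ is the internal tensor product. A \emph{unitary tensor category} is a rigid semisimple C$^*$-tensor category whose unit is simple.

\begin{definition}[{\cite{GN23,EGJ24}}]\label{def:morphism}
Let $(G,J)$ and $(H,I)$ be actions of $\C$ on $A$ and $B$. A \emph{cocycle morphism} $(\varphi,h)$ between them is a family of linear maps $h^X:G(X)\to H(X)$ such that $\varphi=h^{1_\C}$ is a $^*$-homomorphism and
\begin{align*}
h^X(a\rhd\xi\lhd a')&=\varphi(a)\rhd h^X(\xi)\lhd\varphi(a'),\\
\langle h^X(\xi),h^X(\xi')\rangle&=\varphi(\langle\xi,\xi'\rangle),\\
h^Y(G(f)\xi)&=H(f)h^X(\xi),\\
h^{X\otimes Y}(J_{X,Y}(\eta\boxtimes\xi))&=I_{X,Y}(h^Y(\eta)\boxtimes h^X(\xi))
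\end{align*}
for all $a,a'\in A$, $\xi,\xi'\in G(X)$, $\eta\in G(Y)$ and $f\in\Hom(X,Y)$. It is a \emph{cocycle conjugacy} if each $h^X$ is bijective. It is \emph{approximately unitarily equivalent} to $(\varphi',h')$ if there are unitaries $u_n\in M(B)$ such that $\Ad(u_n)\circ h^X\to h'^X$ pointwise for every $X$.
\end{definition}

These identities are preserved by pointwise limits. They are also preserved when every $h^X$ is replaced by $\Ad(u)\circ h^X$ for a unitary $u\in M(B)$, because $H(f)$ and $I_{X,Y}$ are bimodule maps and $\boxtimes$ is balanced over $M(B)$.

Kirchberg's central sequence algebra is
\[
F(A)=(A_\infty\cap A')/(A_\infty\cap A^\perp),
\]
where $A_\infty\cap A^\perp$ is the two-sided annihilator of $A$. Its unit is the class of $e=(e_n)$. For a correspondence $E$, put
\[
A_\infty\cap E'=\{a\in A_\infty\cap A': a\rhd\xi=\xi\lhd a\text{ in }E_\infty\text{ for all }\xi\in E\}.
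\]
This set contains $A_\infty\cap A^\perp$ by non-degeneracy. We say that a $^*$-homomorphism $\psi:\D\to F(A)$ \emph{centralises} $E$ if the representatives of each $\psi(d)$ lie in $A_\infty\cap E'$. Finally, $F(A)^G$ is the image in $F(A)$ of $\bigcap_{X\in\C}A_\infty\cap G(X)'$. Thus a unital embedding $\D\to F(A)^G$ is a unital embedding $\D\to F(A)$ that centralises every $G(X)$. We will not need to know that $F(A)^G$ is itself a C$^*$-algebra.

\section{A null-homotopic approximate flip}

The following lemma takes the place of $K_1$-injectivity.

\begin{lemma}\label{lem:rotation}
Let $c$ be a unitary in a unital C$^*$-algebra $B$. If there are unitaries $s_n\in B$ with $s_ncs_n^*\to c^*$, then $c^2\in U_0(B)$.
\end{lemma}

\begin{proof}
Write $c=x+iy$, where $x$ and $y$ are commuting self-adjoint elements with $x^2+y^2=1$. The unitary $s=(s_n)\in B_\infty$ commutes with $x$ and anticommutes with $y$. Let $y_\pm$ be the positive and negative parts of $y$, and put $t=sy_+=y_-s$. Then $t$ commutes with $x$ and anticommutes with $y$, and
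\[
t^2=sy_+y_-s=0,\qquad t^*t+tt^*=y_+^2+y_-^2=y^2.
\]
So $k=t+t^*$ is self-adjoint, commutes with $x$, anticommutes with $y$ and satisfies $k^2=y^2$. Hence $y\cos\theta+k\sin\theta$ commutes with $x$ and has square $y^2$, which shows that
\begin{equation}
c_\theta=x+i(y\cos\theta+k\sin\theta),\qquad 0\leq\theta\leq\pi,
\end{equation}
is a path of unitaries from $c$ to $c^*$. Multiplying by $c$ gives $c^2\in U_0(B_\infty)$. Lifting to $U_0(\ell_\infty(B))$, we see that $c^2$ is a limit of elements of the closed set $U_0(B)$.
\end{proof}

\begin{proposition}\label{prop:flip}
The flip on $\D\otimes\D$ is the pointwise limit of a sequence $\Ad(v_n)$ with $v_n\in U_0(\D\otimes\D)$.
\end{proposition}

\begin{proof}
Any permutation of the factors of $\D^{\otimes m}$ is a product of flips, so it is approximately inner. In particular, the cyclic shift $\sigma$ of $\D^{\otimes4}$ is the pointwise limit of a sequence $\Ad(r_n)$. Put $c_n=r_n\otimes r_n^*\in\D^{\otimes8}$. The permutation that exchanges the two copies of $\D^{\otimes4}$ takes $c_n$ to $c_n^*$, so $c_n^2\in U_0(\D^{\otimes8})$ by Lemma \ref{lem:rotation}.

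Now $\Ad(c_n^2)$ converges pointwise to $\sigma^2\otimes\sigma^{-2}$, which is the permutation $(1\,3)(2\,4)(5\,7)(6\,8)$. If we group the factors as $1,2,5,6$ and $3,4,7,8$, this is the flip on $\D^{\otimes4}\otimes\D^{\otimes4}$. As $\D^{\otimes4}\cong\D$, the result follows.
\end{proof}

\section{The \texorpdfstring{$\C$}{C}-equivariant absorption theorem}

We begin with a single correspondence $E$ over $A$. The external tensor product $E\otimes\D$ is a correspondence over $A\otimes\D$, and hence a bimodule over $B=A^+\otimes\D$. Let $\iota:E\to E\otimes\D$ be the isometry $\xi\mapsto\xi\otimes1$.

\begin{lemma}\label{lem:local}
Suppose that a unital embedding $\psi:\D\to F(A)$ centralises $E$. Given $\eta\in E\otimes\D$ and $\varepsilon>0$, there are unitaries $w_n\in B$ such that $\Ad(w_n)\circ\iota\to\iota$ pointwise and
\[
\limsup_{n\to\infty}\,\dist\big(\Ad(w_n^*)\eta,\iota(E)\big)<\varepsilon.
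\]
\end{lemma}

\begin{proof}
Let $P_0\subseteq A_\infty\cap A'$ be the preimage of $\psi(\D)$, and put $P=P_0+\mathbb{C}1\subseteq(A^+)_\infty$. The quotient map followed by $\psi^{-1}$ extends to a unital surjection $q:P\to\D$. Every $p\in P$ satisfies $p\rhd\xi=\xi\lhd p$ for $\xi\in E$. If $p=p_0+\lambda1$ lies in $\ker q$, then $p_0+\lambda e$ annihilates $A$. In that case $pA=0$, and so $p\rhd E=0$.

Since $\D$ is nuclear, there is a natural unital $^*$-homomorphism $P\otimes\D\to B_\infty$, through which $P\otimes\D$ acts on both sides of $(E\otimes\D)_\infty$. Nuclearity also shows that the surjection $Q=q\otimes\id:P\otimes\D\to\D\otimes\D$ has kernel $\ker q\otimes\D$. For $z\in P\otimes\D$ and $\xi\in E$, we therefore have
\begin{equation}\label{eq:two}
z\rhd\iota(\xi)=\iota(\xi)\lhd z,\qquad \|z\rhd\iota(\xi)\|\leq\|Q(z)\|\,\|\xi\|.
\end{equation}
Indeed, the equality holds for elementary tensors $z$, and the inequality holds because $\ker Q$ annihilates $\iota(\xi)$.

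By density, we may assume that $\eta$ is a finite sum $\sum_j\xi_j\otimes d_j$. Proposition \ref{prop:flip} gives $v\in U_0(\D\otimes\D)$ with
\[
\sum_j\|v^*(1\otimes d_j)v-d_j\otimes1\|\,\|\xi_j\|<\varepsilon.
\]
Lift $v$ to a unitary $w\in P\otimes\D$, and lift each $d_j$ to some $p_j\in P$. The equality in \eqref{eq:two} gives $\Ad(w)\iota(\xi)=\iota(\xi)$ for all $\xi\in E$, and also
\[
\Ad(w^*)\eta=\sum_j w^*(1\otimes d_j)\rhd\iota(\xi_j)\lhd w=\sum_j w^*(1\otimes d_j)w\rhd\iota(\xi_j).
\]
By the inequality in \eqref{eq:two}, this is at distance less than $\varepsilon$ from $\sum_j(p_j\otimes1)\rhd\iota(\xi_j)$, which is represented by a sequence in $\iota(E)$. So any sequence of unitaries $(w_n)$ representing the image of $w$ in $B_\infty$ has the required properties.
\end{proof}

\begin{proposition}\label{prop:baire}
Suppose that $E$ is separable and that a unital embedding $\D\to F(A)$ centralises $E$. Then there are unitaries $u_n\in B$ such that $\Ad(u_n)\circ\iota$ converges pointwise to a surjective isometry $E\to E\otimes\D$.
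\end{proposition}

\begin{proof}
As $E$ is separable, the linear isometries $E\to E\otimes\D$ form a completely metrisable space under pointwise convergence. Let $\Omega$ be the closure in this space of the maps $\Ad(u)\circ\iota$, for unitaries $u\in B$. For $\eta\in E\otimes\D$ and $\varepsilon>0$, the set
\[
\Omega_{\eta,\varepsilon}=\{h\in\Omega:\dist(\eta,h(E))<\varepsilon\}
\]
is open in $\Omega$. It is also dense. Indeed, given a unitary $u$, apply Lemma \ref{lem:local} to $\Ad(u^*)\eta$. The maps $\Ad(uw_n)\circ\iota$ converge to $\Ad(u)\circ\iota$ and eventually lie in $\Omega_{\eta,\varepsilon}$.

By Baire's theorem, some $h$ belongs to $\Omega_{\eta,1/m}$ for all $m\geq1$ and all $\eta$ in a countable dense subset of $E\otimes\D$. This $h$ is an isometry with dense range, so it is surjective.
\end{proof}

We now return to actions.

\begin{definition}[{\cite[Section 4]{EGJ24}}]
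For an action $(G,J)$ on $A$ and a unital C$^*$-algebra $D$, the action $(G\otimes\id_D,J\otimes1_D)$ on $A\otimes D$ sends an object $X$ to $G(X)\otimes D$ and a morphism $f$ to $G(f)\otimes\id_D$. Its tensorators are
\[
(\eta\otimes d)\boxtimes(\xi\otimes d')\mapsto J_{X,Y}(\eta\boxtimes\xi)\otimes dd'.
\]
The maps $\iota^X:\xi\mapsto\xi\otimes1_D$ form a cocycle morphism from $(G,J)$ to this action, called the \emph{first factor embedding}. The action $(G,J)$ is \emph{equivariantly $\D$-stable} if it is cocycle conjugate to $(G\otimes\id_\D,J\otimes1_\D)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.4]{EGJ24}}]\label{thm:main}
Let $(G,J)$ be an action of a unitary tensor category $\C$ on a separable C$^*$-algebra $A$, and suppose that $\C$ has countably many simple objects up to isomorphism. For a strongly self-absorbing C$^*$-algebra $\D$, these conditions are equivalent:
\begin{enumerate}[label=\textit{(\roman*)}]
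\item $(G,J)$ is equivariantly $\D$-stable;\label{i}
\item $(G,J)$ and $(G\otimes\id_{\D^{\otimes\infty}},J\otimes1_{\D^{\otimes\infty}})$ are cocycle conjugate;\label{ii}
\item $\D$ embeds unitally into $F(A)^G$;\label{iii}
\item the first factor embedding of $(G,J)$ into $(G\otimes\id_\D,J\otimes1_\D)$ is approximately unitarily equivalent to a cocycle conjugacy.\label{iv}
\end{enumerate}
\end{theorem}

\begin{proof}
The implication \ref{iv}$\Rightarrow$\ref{i} is trivial, and \ref{i}$\Rightarrow$\ref{ii} holds because $\D\cong\D^{\otimes\infty}$.

\ref{ii}$\Rightarrow$\ref{iii}: The maps of a cocycle conjugacy are surjective isometries that intertwine both module actions, so condition \ref{iii} is invariant under cocycle conjugacy. We may therefore verify it for $G\otimes\id_{\D^{\otimes\infty}}$. Let $\rho_n:\D\to\D^{\otimes\infty}$ be the $n$-th factor embedding, and put $\phi(d)=(e_n\otimes\rho_n(d))_n$. For $\xi\in G(X)$ and $b\in\D^{\otimes\infty}$,
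\[
\phi(d)\rhd(\xi\otimes b)=(\xi\otimes\rho_n(d)b)_n=(\xi\otimes b\rho_n(d))_n=(\xi\otimes b)\lhd\phi(d).
\]
The case $X=1_\C$ shows that $\phi$ induces a unital $^*$-homomorphism $\D\to F(A\otimes\D^{\otimes\infty})$, which is injective as $\D$ is simple. The general case shows that it centralises every $G(X)\otimes\D^{\otimes\infty}$.

\ref{iii}$\Rightarrow$\ref{iv}: We first check that each $G(X)$ is separable. Let $\overline X$ be a dual of $X$. Applying $G$ to a zig-zag relation gives bounded bimodule maps $R:A\to G(X)\boxtimes G(\overline X)$ and $R':G(\overline X)\boxtimes G(X)\to A$ with
\[
a\rhd\xi=(\id\boxtimes R')(R(a)\boxtimes\xi),\qquad a\in A,\ \xi\in G(X),
\]
where $G(X)\boxtimes A$ is identified with $G(X)$. As $A$ is separable, $R(A)$ lies in the closed span of $Z\boxtimes G(\overline X)$ for some countable set $Z\subseteq G(X)$. The formula then places $A\rhd G(X)$, and hence $G(X)$, inside the closed span of $Z\lhd A$, which is separable.

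Every object of $\C$ is a finite sum of simple objects, so there is a countable set $\mathcal S$ of objects meeting every isomorphism class. The correspondence
\[
E=\bigoplus_{X\in\mathcal S}G(X)
\]
is separable. The embedding in \ref{iii} centralises each summand, so by density it centralises $E$. Let $(u_n)$ be given by Proposition \ref{prop:baire}, and consider the cocycle morphisms $h_n^X=\Ad(u_n)\circ\iota^X$.

The maps $\Ad(u_n)\circ\iota$ commute with the coordinate projections of $E$ and $E\otimes\D$, and so does their bijective limit. Hence, for $X\in\mathcal S$, the maps $h_n^X$ converge pointwise to a bijection $h^X:G(X)\to G(X)\otimes\D$. The same follows for every object $Y$, since $h_n^Y=(G(f)\otimes\id_\D)\circ h_n^X\circ G(f)^{-1}$ for any isomorphism $f:X\to Y$. Being a pointwise limit of cocycle morphisms, $(h^{1_\C},h)$ is a cocycle morphism. It is thus a cocycle conjugacy, and the unitaries $u_n$ witness \ref{iv}.
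\end{proof}

\section{Application to actions without duals}

The proof needed very little from the category, and so it gives a more general statement.

\begin{corollary}\label{cor:nonrigid}
Let $\C$ be any C$^*$-tensor category with countably many objects up to isomorphism. Let $(G,J)$ be an action of $\C$ on a separable C$^*$-algebra $A$ such that every $G(X)$ is separable. Then conditions \ref{i}--\ref{iv} of Theorem \ref{thm:main} are equivalent, where \ref{iii} asks for a unital embedding $\D\to F(A)$ that centralises every $G(X)$.
\end{corollary}

\begin{proof}
Rigidity was used only to show that each $G(X)$ is separable, and semisimplicity only to find the countable set $\mathcal S$.
\end{proof}

For example, this applies to actions of countable monoids by non-degenerate endomorphisms, whose correspondences need not have duals.

\begin{thebibliography}{99}

\bibitem{EGJ24}
S.~Evington, S.~Gir\'on~Pacheco, and C.~Jones.
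\newblock Equivariant $\D$-stability for actions of tensor categories.
\newblock arXiv:2401.14238, 2024.

\bibitem{GKN26}
S.~Gir\'on~Pacheco, K.~Kitamura, and R.~Neagu.
\newblock Quasicentral approximation properties for actions of unitary tensor categories.
\newblock arXiv:2612.07496, 2026.

\bibitem{GN23}
S.~Gir\'on~Pacheco and R.~Neagu.
\newblock An Elliott intertwining approach to classifying actions of C$^*$-tensor categories.
\newblock arXiv:2310.18125, 2023.

\bibitem{Jia97}
X.~Jiang.
\newblock Nonstable K-theory for $\Z$-stable C$^*$-algebras.
\newblock arXiv:math/9707228, 1997.

\bibitem{KPW04}
T.~Kajiwara, C.~Pinzari, and Y.~Watatani.
\newblock Jones index theory for Hilbert C$^*$-bimodules and its equivalence with conjugation theory.
\newblock {\em J. Funct. Anal.}, 215(1):1--49, 2004.

\bibitem{Kir06}
E.~Kirchberg.
\newblock Central sequences in C$^*$-algebras and strongly purely infinite algebras.
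\newblock In {\em Operator Algebras: The Abel Symposium 2004}, pages 175--231. Springer, Berlin, 2006.

\bibitem{Lan95}
E.~C. Lance.
\newblock {\em Hilbert C$^*$-modules}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{Ror02}
M.~R{\o}rdam.
\newblock Classification of nuclear, simple C$^*$-algebras.
\newblock In volume 126 of {\em Encyclopaedia Math. Sci.}, pages 1--145. Springer, Berlin, 2002.

\bibitem{RLL00}
M.~R{\o}rdam, F.~Larsen, and N.~Laustsen.
\newblock {\em An introduction to K-theory for C$^*$-algebras}.
\newblock Cambridge University Press, Cambridge, 2000.

\bibitem{Sar22}
P.~Sarkowicz.
\newblock Tensorially absorbing inclusions of C$^*$-algebras.
\newblock arXiv:2211.14974, 2022.

\bibitem{Sza18}
G.~Szab\'o.
\newblock Strongly self-absorbing C$^*$-dynamical systems.
\newblock {\em Trans. Amer. Math. Soc.}, 370(1):99--130, 2018.

\bibitem{Tom26}
A.~S. Toms.
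\newblock A simple C$^*$-algebra which is not $K_1$-injective.
\newblock arXiv:2609.09535, 2026.

\bibitem{TW07}
A.~S. Toms and W.~Winter.
\newblock Strongly self-absorbing C$^*$-algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 359(8):3999--4029, 2007.

\bibitem{Win11}
W.~Winter.
\newblock Strongly self-absorbing C$^*$-algebras are $\Z$-stable.
\newblock {\em J. Noncommut. Geom.}, 5(2):253--264, 2011.

\end{thebibliography}

\end{document}
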